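# Exact bounds on the chiral exponents of frustrated spin models with noncollinear order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive nonperturbative inequalities for the chiral critical exponents of frustrated two-component spin systems with noncollinear order. They follow from a positivity property of the O(2)×O(2) Landau-Ginzburg-Wilson model. This property holds in a range of bare couplings that overlaps the attraction domain found for the chiral fixed point in field-theoretical studies. We prove that $\phi_c\ge\gamma$ and $\beta_c\le 2\beta$, that both inequalities are strict at a conformal fixed point, and that the anisotropy crossover exponent obeys $\phi_a\le 1-\alpha/2$. The six-loop estimate of $\phi_c$ satisfies the bounds. The exponents reported for holmium, two candidates proposed by the conformal bootstrap, and the prediction $\phi_a>1$ do not. A weaker inequality is proved for three-component spins.

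---

Whether magnets with noncollinear order have a universality class of their own has been debated since Kawamura proposed it [1,2]. The main examples are stacked triangular antiferromagnets (STA) and helimagnets. The critical modes are two $N$-component vectors $\phi_1,\phi_2$. On a periodic cubic lattice with $\Omega$ sites, the Landau-Ginzburg-Wilson Hamiltonian is

$$
{\cal H}=-J\sum_{\langle xy\rangle}\sum_a\phi_a(x)\cdot\phi_a(y)+\sum_x V(\phi(x)),
$$
$$
V=\frac r2\,\phi^2+\frac{u}{4!}(\phi^2)^2+\frac{v}{4!}\sum_{a,b}\left[(\phi_a\cdot\phi_b)^2-\phi_a^2\phi_b^2\right], \tag{1}
$$

where $\phi^2=\sum_a\phi_a^2$, $J>0$, $r$ is real, and the temperature is absorbed in ${\cal H}$. Throughout, $u$ and $v$ are bare couplings. Noncollinear order requires $v>0$, and stability requires $v<2u$.

Field-theoretical (FT) calculations in three dimensions find a stable chiral fixed point for $N=2,3$, at six loops in the massive scheme [3] and at five loops in minimal subtraction [4]. In the latter scheme it attracts the trajectories with $0<v/u\lesssim3/2$. The functional renormalization group [5] and the $\epsilon$ expansion [6] predict first-order transitions instead. The conformal bootstrap has produced candidate critical theories [7–9]. Under assumptions on the spectrum, it has also shown that the fixed point connected to large $N$ disappears above $N=3.78$ [10].

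The distinctive observable is the chirality $C_{ij}=\phi_{1i}\phi_{2j}-\phi_{2i}\phi_{1j}$. Let $h_c$ be its conjugate field, and let $h_a$ be conjugate to the spin anisotropy $O_a=\sum_b(\phi_{b1}^2-\phi_{b2}^2)$. At a continuous transition the free energy scales as

$$
{\cal F}_{\rm sing}=|t|^{2-\alpha}f\!\left(h\,|t|^{-\beta-\gamma},\,h_c|t|^{-\phi_c},\,h_a|t|^{-\phi_a}\right), \tag{2}
$$

and the mean chirality vanishes as $|t|^{\beta_c}$. An operator whose critical correlation decays as $|x|^{-2\Delta}$ has crossover exponent $(3-\Delta)\nu$. With $\Delta_\phi=(1+\eta)/2$, one therefore has

$$
\phi_c-\gamma=2\beta-\beta_c=(2\Delta_\phi-\Delta_c)\,\nu . \tag{3}
$$

Pelissetto, Rossi, and Vicari [11] expanded the renormalization function $Z_c$ of the chirality to six loops. They obtained $\phi_c=1.43(4)$ for $N=2$ and $\phi_c=1.27(4)$ for $N=3$. Later work gave five-loop estimates [4], the exponents of the other quadratic operators [12], and $1/N^2$ corrections [13]. The six-loop series are evaluated where they are not Borel summable, and the five-loop $XY$ results, $\phi_c=1.42(16)$ and $\gamma=1.24(11)$, hardly resolve the sign of (3).

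Kawamura noticed in the leading orders of the $\epsilon$ and $1/N$ expansions that $\phi_c$ exceeds $\gamma$ and is the largest quadratic crossover exponent [1,2]. These expansions do not control $N=2$ in three dimensions, and to our knowledge neither statement has been proved. Bootstrap upper bounds cannot prove the first, since generalized free fields solve the crossing equations with $\Delta_c=2\Delta_\phi$.

In this Letter we prove both statements for $N=2$, the first for $v\ge u$ and the second for all $v\ge0$. For $v>u$ we also bound $\phi_a$. The lattice inequalities hold at every temperature, volume and lattice spacing. The inequalities between exponents assume in addition that the transition is continuous and obeys the scaling laws above.

The method adapts Lieb's spin-reflection positivity for the Hubbard model [14] and the susceptibility bound that Kubo and Kishi derived from it [15]. The obstacle here is that no two components of $\phi$ decouple from the others. We overcome it by fixing the moduli of two components and summing over their signs.

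For $N=2$ we set

$$
p=\phi_{11},\qquad q=\phi_{22},\qquad s=\phi_{12},\qquad w=-\phi_{21},
$$

so that $C\equiv C_{12}=pq+sw$. The quartic part of $V$ is $[u(\phi^2)^2-2vC^2]/24$. Hence every orthogonal map of $(p,q,s,w)$ that preserves $C^2$ is a symmetry. With $\rho=s^2+w^2$ and $\lambda=(v-u)/12$,

$$
-V=-U(p,\rho)-U(q,\rho)-U_0+\lambda\,p^2q^2+\frac v6\,pq\,sw, \tag{4}
$$

where

$$
U(p,\rho)=\Big(\frac r2+\frac{u\rho}{12}\Big)p^2+\frac{u}{24}p^4,\qquad
U_0=\frac r2\rho+\frac u{24}\rho^2-\frac v{12}s^2w^2 .
$$

At fixed moduli, the signs of the four fields form an Ising system with nonnegative two- and four-spin couplings. Griffiths' first inequality [16] then gives, for $0\le v<2u$,

$$
\langle\text{any monomial in }p,q,s,w\rangle\ge0 . \tag{5}
$$

Now let $u\le v<2u$, so that $\lambda\ge0$. Let $F$ and $F'$ be polynomially bounded functions of a one-component lattice field. We expand the exponential of the last two terms of (4) at each site and sum over the signs of $s$ and $w$. This gives

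$$
\langle F(p)F'(q)\rangle=\frac1Z\sum_{k,n}\int\prod_x d|s_x|\,d|w_x|\;M_{kn}\,L_{kn}[F]\,L_{kn}[F'] , \tag{6}
$$

where $k_x,n_x$ run over the nonnegative integers and

$$
L_{kn}[F]=\int\prod_x dp_x\,p_x^{2k_x+n_x}\,F(p)\,e^{J\sum_{\langle xy\rangle}p_xp_y-\sum_xU(p_x,\rho_x)},
$$
$$
M_{kn}=S_n(|s|)\,S_n(|w|)\prod_x\frac{\lambda^{k_x}}{k_x!}\,\frac{(v|s_xw_x|/6)^{n_x}}{n_x!}\,e^{-U_0(s_x,w_x)},
$$
$$
S_n(|s|)=\sum_{\sigma_x=\pm1}\ \prod_x\sigma_x^{n_x}\;e^{J\sum_{\langle xy\rangle}|s_xs_y|\sigma_x\sigma_y}.
$$

The expansion converges absolutely. Indeed, taking absolute values replaces $C$ by $|pq|+|sw|\le\phi^2/2$, which leaves a quartic potential of at least $(u-v/2)(\phi^2)^2/24$.

Griffiths' inequality gives $S_n\ge0$, and hence $M_{kn}\ge0$. Moreover, the same real functional $L_{kn}$ acts on $p$ and on $q$. We conclude that

$$
\langle F(p)\,\overline{F(q)}\rangle\ge0 . \tag{7}
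$$

Applying (7) to $F-\langle F\rangle$ shows that, on real functions,

$$
K(F,F')=\langle F(p)F'(q)\rangle-\langle F(p)\rangle\langle F'(q)\rangle \tag{8}
$$

is a symmetric positive-semidefinite bilinear form.

We first apply this to the chirality. For $f\ge0$ write $p(f)=\sum_xf(x)p_x$ and $C(f)=p(f)q(f)+s(f)w(f)$. In $\langle C(f)C(g)\rangle$, with $f,g\ge0$, the two cross terms are nonnegative by (5). The other two terms are equal by symmetry. Thus, with $F=p(f)p(g)$,

$$
\langle C(f)C(g)\rangle\ \ge\ 2\langle F\rangle^2+2K(F,F). \tag{9}
$$

Taking $f$ and $g$ supported on single sites gives

$$
G_c(x)\ge2\,G(x)^2, \tag{10}
$$

where $G(x)=\langle p_0p_x\rangle$ and $G_c(x)=\langle C_0C_x\rangle$. The order parameters are the infinite-volume limits of $m^2=4\Omega^{-1}\sum_xG(x)$ and $m_c^2=\Omega^{-1}\sum_xG_c(x)$. The Schwarz inequality and (10) give $m_c\ge m^2/\sqrt8$, and therefore $\beta_c\le2\beta$.

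The same argument bounds the function computed in Ref. [11]. Let $\chi=\sum_xG(x)$. Using (5), and then $K(F,F)\ge0$ for $F=p_0\sum_yp_y$, we find

$$
Z_c^{-1}\equiv\frac1{\chi^2}\sum_{y,z}\langle C_0\,p_y\,q_z\rangle\ \ge\ \frac{\langle F(p)F(q)\rangle}{\chi^2}\ \ge\ 1 . \tag{11}
$$

The sum in (11) is the derivative of a spin susceptibility with respect to $h_c$, so it scales as $t^{-\gamma-\phi_c}$. Hence $\phi_c\ge\gamma$. Neither this inequality nor $\beta_c\le2\beta$ uses hyperscaling.

Equality would mean that the chirality scales as a plain product of two spins. We now show that this is impossible at a conformal fixed point. We assume the following.

- At criticality, the two- and four-point functions of the rescaled field, integrated against smooth functions of compact support, converge to those of a unitary conformal theory with $\Delta_\phi<3/2$.
- The stress tensor is the only primary operator of spin two and dimension three. This excludes free theories and products of decoupled theories.

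The positivity of $K$ on quadratic functions and inequality (9) survive this limit. We use radial quantization and the unitarity bounds [17]: $\Delta\ge1/2$ for scalars other than the identity, and $\Delta\ge\ell+1$ for spin $\ell\ge1$.

Write the connected function as

$$
\langle p(x_1)p(x_2)q(x_3)q(x_4)\rangle_{\rm conn}=G(x_1-x_2)\,G(x_3-x_4)\,k(x_1,x_2,x_3,x_4),
$$

where $k$ depends only on the cross ratios. By the Ward identity, the stress tensor appears in both $p\times p$ and $q\times q$ with the same nonzero coefficient. No other operator can cancel its conformal block, so $k$ does not vanish identically. By conformal invariance there are distinct nonzero points $y,y'$ with $k(0,\infty,y,y')\ne0$.

For any test function set $f_\tau(x)=e^{(\Delta_\phi-3)\tau}f(e^{-\tau}x)$. Correlations are invariant under a common shift of $\tau$. Choose a radial $f\ge0$ supported in $1<|x|<2$, and choose $g,g'\ge0$ supported in small neighborhoods of $y,y'$. For integers $T$ and $n_0$, define

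$$
F=p(f_0)\,p(f_T),\qquad X_n=p(g_n)\,p(g'_n),\qquad Y=\sum_{n=n_0}^{T-n_0}X_n .
$$

Fix $n_0$ large. In each $K(F,X_n)$, after a rescaling by $e^{-n}$, the four points are close to $(0,\infty,y,y')$. Thus $k$ has a fixed sign on the integration region, and $|k|\ge\kappa>0$ uniformly in $n$ and $T$. It follows that

$$
|K(F,Y)|\ge\kappa\,(T-2n_0)\,\langle F\rangle\langle X_0\rangle .
$$

On the other hand, $K(X_n,X_{n'})=O(e^{-|n-n'|/2})$, because every state other than the vacuum has dimension at least $1/2$. So $K(Y,Y)=O(T)$. For large $T$, the Schwarz inequality for $K$ gives

$$
K(F,F)\ \ge\ \frac{K(F,Y)^2}{K(Y,Y)}\ \ge\ {\rm const}\times T\,\langle F\rangle^2 ,
$$

with a positive constant. Since $\langle F\rangle\sim e^{-\Delta_\phi T}$, inequality (9) becomes

$$
\langle C(f_0)C(f_T)\rangle\ \ge\ {\rm const}\times T\,e^{-2\Delta_\phi T}. \tag{12}
$$

The left-hand side is $O(e^{-\Delta' T})$, where $\Delta'$ is the lowest dimension of a rotation-invariant state that transforms as $C$. The factor $T$ in (12) forces $\Delta'<2\Delta_\phi<3$. A rotation-invariant descendant of a primary of spin $\ell\ge1$ has dimension at least $2\ell+1\ge3$. The state therefore belongs to a scalar primary, and the leading chiral operator satisfies

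$$
\Delta_c<2\Delta_\phi . \tag{13}
$$

We turn to the anisotropy, assuming $u<v<2u$. Put $D=p^2-q^2$ and $V=V'+\lambda D^2/2$. Then $V'$ has the form (4), without the term $p^2q^2$ and with the coefficient of $p^4$ in $U$ changed to $(2u-v)/24$.

The expansion (6) for $V'$ still converges absolutely, because

$$
2v(|pq|+|sw|)^2+(v-u)D^2\le\frac v2(\phi^2)^2 .
$$

To check this, use $v-u\le v/2$, $2|sw|\le\rho$, $2|pq|\le p^2+q^2$, and $4p^2q^2+D^2=(p^2+q^2)^2$. So (7) also holds for the expectation $\langle\cdot\rangle'$ defined by $V'$.

We now use Gaussian domination as in Ref. [15]. Let $b_x$ be real, and let $\mathbb E$ denote the average over independent standard Gaussian variables $\xi_x$. Then

$$
R(b)\equiv\Big\langle e^{-\frac\lambda2\sum_x(D_x-b_x)^2}\Big\rangle'
=\mathbb E\left[e^{-i\sqrt\lambda\sum_x\xi_xb_x}\,\big\langle F_\xi(p)\overline{F_\xi(q)}\big\rangle'\right],
$$

with $F_\xi(p)=\exp(i\sqrt\lambda\sum_x\xi_xp_x^2)$. The last factor is nonnegative by (7), so $R(b)\le R(0)$. Setting $j_x=\lambda b_x$, this reads

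$$
\Big\langle e^{\sum_xj_xD_x}\Big\rangle\le e^{\sum_xj_x^2/(2\lambda)} . \tag{14}
$$

By symmetry the same bound holds for $w^2-s^2$. Since $O_a=D+(w^2-s^2)$, the Schwarz inequality gives $\langle\exp(h_a\sum_xO_a)\rangle\le\exp(2\Omega h_a^2/\lambda)$. Using also $\langle O_a\rangle=0$, we obtain for the free energy per site and the anisotropy susceptibility

$$
0\le{\cal F}(0)-{\cal F}(h_a)\le\frac{24\,h_a^2}{v-u},\qquad \chi_a\le\frac{48}{v-u} \tag{15}
$$

at every temperature. The singular part of $\chi_a$ scales as $|t|^{2-\alpha-2\phi_a}$, so $\phi_a\le1-\alpha/2$. With hyperscaling this is $\Delta_a\ge3/2$.

The comparison between the quadratic operators needs only $0\le v<2u$. We write $G_O$ for the connected correlation of $O$. Apart from $C$, the ten bilinears comprise:

- the energy $E=\phi^2/2$;
- a quadruplet, which contains $B=pq-sw$ and its image $B'=sq+pw$ under a spin rotation by $\pi/4$;
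- two doublets, exchanged by the symmetry $\phi_{ai}\to\phi_{ia}$, of which one contains $A=sq-pw$ and the other $O_a/2$.

The combinations $G_c\pm G_B$ and $G_{B'}\pm G_A$ are sums of expectations of monomials with positive coefficients. By (5), $|G_A|\le G_B\le G_c$.

For the energy we follow the method used for four-component spins in Ref. [18]. Introduce the planar vectors $\psi_\pm=(p\pm q,\,s\pm w)/\sqrt2$ and set $n_\pm=\psi_\pm^2$. Then $C=(n_+-n_-)/2$ and $E=(n_++n_-)/2$. The two vectors interact only through the term $(2u+v)n_+n_-/24$ in $V$.

Integrating over their angles gives two $XY$ partition functions, with couplings $J|\psi_\pm(x)||\psi_\pm(y)|$. By Ginibre's inequality [19], the first and second derivatives of their logarithms with respect to the couplings are nonnegative. The logarithm of the joint density of the variables $|\psi_+(x)|$ and $-|\psi_-(x)|$ thus has nonnegative mixed second derivatives. The FKG inequality [19] then shows that increasing functions of these variables are positively correlated, so

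$$
\langle n_+(x)n_+(y)\rangle_{\rm conn}\ge0\ge\langle n_+(x)n_-(y)\rangle_{\rm conn}.
$$

Therefore $|G_E|\le G_c$. Altogether, $\Delta_c\le\Delta_B\le\Delta_a$ and $\Delta_c\le\Delta_E$.

Part of this argument extends to $N=3$. Let $z=\phi_1+i\phi_2$, with spherical components $z_0=z_3$ and $z_\pm=\mp(z_1\pm iz_2)/\sqrt2$. The quartic part of $V$ is

$$
\frac1{24}\left[\Big(u-\frac v2\Big)|z|^4+\frac v2\,|z_0^2-2z_+z_-|^2\right].
$$

The only term of $-V$ that depends on the phases is $(v/12)\,{\rm Re}(z_+z_-\bar z_0^2)$, and its coefficient is nonnegative. Expanding this term and the hopping term at fixed moduli shows that every monomial in $z_m,\bar z_m$ has nonnegative expectation.

Let $Q_{ij}=\sum_a\phi_{ai}\phi_{aj}$. For $i\ne j$ it belongs to the multiplet of $O_a$. We have

$$
\bar z_-z_0+\bar z_0z_+=\sqrt2\,i\,(C_{13}+iC_{23}),\qquad
\bar z_-z_0-\bar z_0z_+=\sqrt2\,(Q_{13}+iQ_{23}).
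$$

Correlating each expression with its complex conjugate gives $4G_c$ and $4G_Q$, respectively. The two correlations contain the same four nonnegative terms, up to signs. Hence $|G_Q|\le G_c$.

Collecting the results, with $\phi_B$ the crossover exponent of the quadruplet, we have

$$
\phi_c\ge1,\quad \phi_c\ge\phi_B\ge\phi_a\qquad\text{for }XY,\ \ 0\le v<2u, \tag{16}
$$
$$
\phi_c>\gamma,\quad\beta_c<2\beta\qquad\text{for }XY,\ \ u\le v<2u, \tag{17}
$$
$$
\phi_a\le1-\alpha/2\qquad\text{for }XY,\ \ u<v<2u, \tag{18}
$$
$$
\phi_c\ge\phi_a\qquad\text{for Heisenberg},\ \ 0\le v<2u. \tag{19}
$$

Conformal invariance is needed only for the strictness in (17). Adding the standard unitarity bound $\Delta_c\ge1/2$, we find for $XY$ systems with $u<v<2u$ and $\eta<1/2$

$$
\phi_a\le\tfrac32\nu<\gamma<\phi_c\le\tfrac52\nu . \tag{20}
$$

Some restriction on $v/u$ is unavoidable in (11). To first order in the couplings,

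$$
Z_c^{-1}=1+\tfrac16(3v-2u)\sum_xG(x)^2,
$$

so (11) fails at weak coupling for $v<2u/3$. The mean-field ratio for the STA is $v/u=2/3$ [12], which our proof does not cover. However, exponents are properties of the fixed point, so (20) holds at any fixed point that attracts at least one model with $u<v<2u$. According to the flow found in Ref. [4], this includes the FT chiral fixed point. The comparisons below refer to fixed points of this kind.

The six-loop values $\phi_c=1.43(4)$, $\gamma=1.13(5)$ and $\nu=0.57(3)$ [3,11] satisfy (20), with $\phi_c$ at the upper limit $5\nu/2=1.43(8)$. The value $\phi_c=1.28(7)$ measured in CsMnBr$_3$ [20] lies inside the allowed interval. Several other proposals are excluded.

- **Holmium.** Polarized neutron scattering gives $\beta_c-2\beta=0.14(4)$ [21]. The sign is opposite to (17), so this cannot be asymptotic chiral behavior.
- **Bootstrap candidates.** Two kinks of a bootstrap bound have been proposed for $XY$ STA's and for Ho and Dy [8]. They saturate the upper bound on the operator called $X$ in that work, which is $n_+-n_-=2C$. This upper bound cannot lie below the generalized free value $2\Delta_\phi$, so both kinks violate (13).
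- **Anisotropy exponent.** Values of $\phi_a$ slightly above one were predicted for the tetracritical point of easy-plane STA's in a magnetic field [22]. Inequality (18) forbids them whenever $\alpha>0$. It gives $\phi_a\le0.86(5)$ with the six-loop $\nu$, and $\phi_a\le0.81(5)$ with the value $\alpha=0.39(9)$ measured in CsMnBr$_3$ [23].

In the range $u<v<2u$, the bound $\Delta_a\ge3/2$ also rules out mean-field tricritical behavior, which has $\Delta_a=1$ and was conjectured for the STA in Ref. [24]. It likewise rules out an enlargement of the symmetry to O(4), which would require $\Delta_a=\Delta_c\le2\Delta_\phi$.

In conclusion, the inequalities $\phi_c>\gamma$ and $\beta_c<2\beta$, previously supported by expansions and numerical estimates, are exact properties of a conformal $XY$ chiral fixed point that attracts a model with $v\ge u$. For $v>u$ the anisotropy susceptibility cannot diverge. These results do not prove that the fixed point exists, the interval (20) is wider than the error quoted in Ref. [11], and for Heisenberg spins we have obtained only (19). They involve no resummation or truncation, however, and the lattice inequalities (10), (11) and (15) remain valid if the transition is of first order. The conditions $\Delta_c<2\Delta_\phi$ and $\Delta_a\ge3/2$ can be imposed directly in a bootstrap test of whether the $XY$ chiral fixed point exists.

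---

[1] H. Kawamura, Phys. Rev. B **38**, 4916 (1988).

[2] H. Kawamura, J. Phys.: Condens. Matter **10**, 4707 (1998).

[3] A. Pelissetto, P. Rossi, and E. Vicari, Phys. Rev. B **63**, 140414(R) (2001).

[4] P. Calabrese, P. Parruccini, A. Pelissetto, and E. Vicari, Phys. Rev. B **70**, 174439 (2004).

[5] B. Delamotte, D. Mouhanna, and M. Tissier, Phys. Rev. B **69**, 134413 (2004).

[6] M. V. Kompaniets, A. Kudlis, and A. I. Sokolov, Nucl. Phys. B **950**, 114874 (2020).

[7] Y. Nakayama and T. Ohtsuki, arXiv:1407.6195.

[8] A. Stergiou, arXiv:1904.00017. See also S. R. Kousvos and A. Stergiou, arXiv:2112.03919.

[9] J. Henriksson, S. R. Kousvos, and A. Stergiou, arXiv:2004.14388.

[10] M. Reehorst, S. Rychkov, B. Sirois, and B. C. van Rees, arXiv:2405.19411.

[11] A. Pelissetto, P. Rossi, and E. Vicari, *Chiral exponents in frustrated spin models with noncollinear order*, Phys. Rev. B **65**, 020403(R).

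[12] P. Calabrese, A. Pelissetto, and E. Vicari, Nucl. Phys. B **709**, 550 (2005).

[13] J. A. Gracey, Phys. Rev. B **66**, 134402 (2002).

[14] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989). Binding-energy inequalities for the attractive Hubbard model, analogous to (10), were derived by this method in G.-S. Tian, J. Phys. A **30**, 5329 (1997).

[15] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990). Gaussian domination is due to J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[16] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, *ibid.* **9**, 466 (1968). In an Ising system whose many-spin couplings are all ferromagnetic, every product of spins has nonnegative expectation.

[17] D. Poland, S. Rychkov, and A. Vichi, Rev. Mod. Phys. **91**, 015002 (2019).

[18] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); H. Kunz, C.-E. Pfister, and P.-A. Vuillermot, J. Phys. A **9**, 1673 (1976).

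[19] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, *ibid.* **22**, 89 (1971).

[20] V. P. Plakhty *et al.*, Phys. Rev. Lett. **85**, 3942 (2000).

[21] V. P. Plakhty *et al.*, Phys. Rev. B **64**, 100402(R) (2001); Physica B **385–386**, 288 (2006).

[22] H. Kawamura, A. Caillé, and M. L. Plumer, Phys. Rev. B **41**, 4416 (1990). The measurements are reviewed in M. F. Collins and O. A. Petrenko, Can. J. Phys. **75**, 605 (1997).

[23] J. Wang, D. P. Belanger, and B. D. Gaulin, Phys. Rev. Lett. **66**, 3195 (1991).

[24] M. L. Plumer and A. Mailhot, Phys. Rev. B **50**, 16113 (1994).
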